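\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\title{Hermitian Non-anticommutativity and $\mathcal{N}=1/2$ Supersymmetry with or without a Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that non-anticommutativity alone can break $\mathcal N=1$ supersymmetry to $\mathcal N=1/2$ in three dimensions, contrary to earlier claims. Neither a boundary nor $\mathcal N=2$ superspace is needed. The star product is associative and hermitian in Lorentzian signature, and it gives local gauge theories for any compact gauge group. For every $\mathcal N$ we classify the supersymmetry left unbroken by a constant deformation of the odd coordinates. Any proper subspace of the real supercharges can occur, and on a half-space any subspace of those preserved by the boundary. If the covariant derivatives must obey the Leibniz rule, a single supercharge survives in only one case. Finally, we deform the ABJM theory, with or without a boundary, and show from bulk tree amplitudes that exactly one of its twelve Poincar\'e supercharges remains.
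\end{abstract}

\section{Introduction}

Open strings in a Ramond-Ramond background can probe a superspace whose odd coordinates obey a Clifford algebra \cite{OV,dB,Seiberg}. Such deformations had been studied algebraically in \cite{FL,KPT}. In four Euclidean dimensions they reduce $\mathcal N=1$ supersymmetry to $\mathcal N=1/2$ \cite{Seiberg}, and they generalise to extended superspace \cite{FLM,ILZ}. Lorentzian signature is harder. Early star products were either not hermitian \cite{CK} or associative only to first order \cite{Cook}. Hermitian gauge theories in four dimensions have recently been built from Jordanian twists \cite{CT}. There spacetime also becomes noncommutative, and the action in Wess-Zumino gauge has infinitely many vertices.

In three dimensions $\mathcal N=1/2$ means a single supercharge. Ferrari et al.\ \cite{Ferrari} deformed $\mathcal N=2$ superspace in order to keep $\mathcal N=1$. Faizal and Smith \cite{FS} argued that any non-anticommutative deformation of an $\mathcal N=1$ theory breaks both of its supercharges. They reached $\mathcal N=1/2$ from $\mathcal N=2$ by combining a deformation with a boundary, and proposed applying this to the ABJM theory of M2-branes \cite{ABJM}. The obstruction was restated by Voh\'anka and Faizal \cite{VF}, who obtained $\mathcal N=1/2$ without a boundary by a different mechanism, the reduction of the Lorentz group to $SIM(1)$. A non-anticommutative ABJ theory without a boundary was considered in \cite{F13}.

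In this paper we show that the obstruction is absent. In suitable coordinates $Q_+$ does not involve $\theta^-$, so the relation $\theta^-\star\theta^-=c$ preserves it. This is the simplest case of a classification which we derive for all $\mathcal N$, with and without a boundary. The classification also gives a precise no-go statement, valid when the covariant derivatives are derivations of the star product. For hermitian deformations they never all are, so the usual construction of gauge theories does not apply. We replace it by one based on parallel transport along the deformed directions. We then check on shell that the remaining supercharges are really broken, and apply the result to the ABJM theory. All dynamical statements are classical or at tree level.

\section{Boundary Supersymmetry}

We first fix our notation and recall the boundary measure of \cite{BvN,BT,FS}. The even coordinates are $x^\mu=(u,v,z)$, where $u=x^0+x^1$ and $v=x^0-x^1$. The real odd coordinates are $\theta^a=(\theta^{n+},\theta^{n-})$, $n=1,\dots,\mathcal N$. Conjugation reverses the order of a product. A supercharge is labelled by a vector $k=(k_+,k_-)$ in $S=\mathbb R^{\mathcal N}\oplus\mathbb R^{\mathcal N}$, or in its complexification. With $\partial_k=k^a\partial_a$,
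\begin{equation}
Q_k=\partial_k+i\gamma(k,\theta),\qquad D_k=\partial_k-i\gamma(k,\theta),
\end{equation}
where $\gamma=\gamma^\mu\partial_\mu$ is the symmetric form
\begin{equation}
\gamma(k,w)=(k_+\cdot w_+)\,\partial_u+(k_-\cdot w_-)\,\partial_v+\tfrac12(k_+\cdot w_-+k_-\cdot w_+)\,\partial_z .
\end{equation}
Thus $\{Q_k,Q_w\}=2i\gamma(k,w)$ and $\{Q_k,D_w\}=0$. We will often use the positivity property
\begin{equation}
\gamma(k,k)\neq0\quad\text{for real }k\neq0. \label{pos}
\end{equation}

A boundary of type $(p,q)$ at $z=0$ is specified by a diagonal matrix $R$ with $p$ entries $+1$ and $q=\mathcal N-p$ entries $-1$. Let $V_\pm$ be its eigenspaces, and define
\begin{equation}
b(k,w)=-\tfrac12(k_+\cdot Rw_--k_-\cdot Rw_+),\qquad \rho=z+\tfrac i2\,b_{ab}\theta^a\theta^b .
\end{equation}
With $H$ the step function, the measure is
\begin{equation}
I[L]=\int d^3x\,d^{2\mathcal N}\theta\;H(-\rho)\,L
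=\int_{z\le0}d^3x\prod_n\Big(\partial_{n+}\partial_{n-}-\tfrac i2R_{nn}\partial_z\Big)L\Big|_{\theta=0}. \label{I}
\end{equation}
The second form follows by expanding $H$, and is the measure of \cite{BvN,BT,FS} in our conventions. We have $Q_k\rho=i(\gamma^z+b)(k,\theta)$, with
\begin{equation}
(\gamma^z+b)(k,w)=\tfrac12k_+\cdot(1-R)w_-+\tfrac12k_-\cdot(1+R)w_+ . \label{gb}
\end{equation}
So $I$ preserves exactly the supercharges in
\begin{equation}
S_\partial=\{k:\ k_+\in V_+,\ k_-\in V_-\}.
\end{equation}
Without a boundary we drop $H$ from $I$.

\section{Non-Anticommutativity}

We consider deformations in which the odd coordinates have constant anticommutators and the even coordinates stay central. One must then say which even coordinates are central. Translation invariance and dimensional analysis allow
\begin{equation}
y^\mu=x^\mu+\tfrac i2\,\beta^\mu_{ab}\theta^a\theta^b ,
\end{equation}
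with $\beta=\beta^\mu\partial_\mu$ any antisymmetric form. The chiral coordinates of \cite{Seiberg} and the boundary-adapted coordinates of \cite{BvN,FS} are special cases. From now on $\partial_a$ is taken at fixed $y$, so that
\begin{equation}
Q_k=\partial_k+i(\beta+\gamma)(k,\theta),\qquad D_k=\partial_k+i(\beta-\gamma)(k,\theta). \label{QD}
\end{equation}
A deformation is a pair $(C,\beta)$, with $C\ne0$ a constant symmetric matrix, and its product is
\begin{equation}
f\star g=f\exp\big(\overleftarrow\partial_aC^{ab}\overrightarrow\partial_b\big)\,g,\qquad \theta^a\overleftarrow\partial_b=\delta^a_b. \label{star}
\end{equation}
This is the Clifford product with $\{\theta^a,\theta^b\}_\star=2C^{ab}$, so it is associative. We call the deformation hermitian if $C$ and $\beta$ are real, in which case $(f\star g)^*=g^*\star f^*$. We write $W$ for the image of $C$, which is the space of deformed directions. The graded commutator with a coordinate is
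\begin{equation}
[\theta^a,f\}_\star=2C^{ab}\partial_bf. \label{inner}
\end{equation}

Now we ask when an operator $\partial_k+i\,m^\mu_a\theta^a\partial_\mu$ obeys the Leibniz rule. The operators $\partial_k$ and $\partial_\mu$ always do. If $m^\mu_aC^{ab}=0$, then $m^\mu_a\theta^a$ is graded central and ordinary multiplication by it agrees with star multiplication, so the whole operator is a derivation. Conversely, applying a derivation of this form to $y^\mu\star\theta^b-\theta^b\star y^\mu=0$ gives $2i\,m^\mu_aC^{ab}=0$. Hence $Q_k$ is a derivation exactly when $k$ lies in
\begin{equation}
K=\{k:\ (\gamma+\beta)(k,w)=0\ \text{for all }w\in W\}, \label{K}
\end{equation}
and $D_k$ is one exactly when $(\beta-\gamma)(k,W)=0$.

Next we ask when $I$ is a graded trace. By (\ref{inner}), a trace must annihilate $\partial_wf$ for all $w\in W$ and all $f$. This is also sufficient. In a basis which diagonalises $C$, each term of $f\star g-fg$ is a multiple of $(\partial_{w_1}\cdots\partial_{w_j}f)(\partial_{w_1}\cdots\partial_{w_j}g)$ with $w_i\in W$. Since $\partial_{w_1}^2=0$, such a term is a total $\partial_{w_1}$ derivative, and so
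\begin{equation}
I[f\star g]=I[fg]. \label{drop}
\end{equation}
Without a boundary the condition always holds. With a boundary, $I[\partial_wf]$ is the integral of $\delta(\rho)(\partial_w\rho)f$, and $\partial_w\rho=i(b-\beta^z)(w,\theta)$. Thus $I$ is a trace if and only if
\begin{equation}
(b-\beta^z)(w,\,\cdot\,)=0\quad\text{for all }w\in W. \label{trace}
\end{equation}

We call $K$ the unbroken supersymmetry. To justify the name, take the vertex $I[f\star g\star h]$ without a boundary. By (\ref{drop}), its variation under $\delta=\epsilon Q_k$ is $I[(\delta f\star g+f\star\delta g-\delta(f\star g))\,h]$. This vanishes for all superfields exactly when $k\in K$. With a boundary the unbroken supersymmetry is $K\cap S_\partial$.

\section{Partially Breaking Supersymmetry}

We now find all the pairs $(W,K)$ that can occur. Let $Z=W\cap K$. By (\ref{K}), $K$ is the kernel of the linear map
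\begin{equation}
\mu:\ k\mapsto(\gamma+\beta)(k,\,\cdot\,)|_W\ \in\ \mathrm{Hom}(W,\mathbb C^3).
\end{equation}
This gives three necessary conditions:
\begin{equation}
\begin{array}{ll}
\text{(i)}&\gamma(Z,Z)=0,\\
\text{(ii)}&2\mathcal N-\dim K\le3\dim W,\\
\text{(iii)}&\gamma(W,W)\ne0\ \text{ if }\dim W=\dim Z+1.
\end{array} \label{cond}
\end{equation}
Condition (i) is the symmetric part of $(\gamma+\beta)(Z,Z)=0$, and (ii) counts dimensions. For (iii), suppose that $\gamma(W,W)=0$. On $W\times W$ the form $\gamma+\beta$ is then antisymmetric and descends to $W/Z$. If $W/Z$ is a line the form vanishes, so $W\subset K$, which is a contradiction.

These conditions are also sufficient. Choose any $C$ with image $W$, and split the space of supercharges as $K'\oplus Z\oplus W'\oplus T$, where $K=K'\oplus Z$ and $W=Z\oplus W'$. Set
\begin{equation}
\beta(k,w)=-\gamma(k,w),\qquad k\in K,\ w\in W. \label{beta}
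\end{equation}
By (i) this is consistent with antisymmetry. It gives $K\subset\ker\mu$, and leaves $\beta$ free on $W'\times W'$ and on $T\times W$.

We next make $\mu$ injective on $W'$. If $\dim W'\ge2$, there are two antisymmetric forms on $W'$ with no common null vector, and we take large multiples of them as two components of $\beta$. If $W'$ is spanned by one vector $w$, then $\mu(w)$ takes the value $\gamma(w,w)$ on $w$ and $2\gamma(w,\zeta)$ on $\zeta\in Z$. By (i) and (iii) these do not all vanish. Finally, $\mu$ can be chosen freely on $T$, and by (ii) there is room to make it injective on $W'\oplus T$. Then $\ker\mu=K$.

For a hermitian deformation $W$ and $K$ are real, so (\ref{pos}) turns (i) into $Z=0$ and makes (iii) automatic. The construction above also works over the reals. We have therefore shown the following.

\emph{A pair $(W,K)$ with $W\neq0$ arises from a deformation if and only if it satisfies (\ref{cond}). It arises from a hermitian deformation if and only if $W$ and $K$ are real, $W\cap K=0$, and (ii) holds. In particular, taking $W$ complementary to $K$, every proper subspace of the real supercharges is the exact unbroken supersymmetry of a hermitian deformation.}

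A boundary imposes no further restriction. Given a real subspace $K\subset S_\partial$, take $W$ complementary to $K$ in $S$. Set $\beta^z=b$, and define $\beta^u,\beta^v$ by (\ref{beta}). The $z$ component of (\ref{beta}) holds by (\ref{gb}), and (\ref{trace}) is immediate. The kernel of $\mu$ contains $K$ and meets $W$ trivially, so it equals $K$. Hence \emph{every real subspace of $S_\partial$ is the exact unbroken supersymmetry of a hermitian deformation for which $I$ is a trace.}

The basic example is $\mathcal N=1$. Write $\theta=\theta^+$ and $\eta=\theta^-$, and take as central coordinates $u$, $v$ and $y=z-\frac i2\theta\eta$. Then
\begin{equation}
\begin{array}{ll}
Q_+=\partial_\theta+i\theta\partial_u,\quad&Q_-=\partial_\eta+i\eta\partial_v+i\theta\partial_y,\\[2pt]
D_+=\partial_\theta-i\theta\partial_u-i\eta\partial_y,\quad&D_-=\partial_\eta-i\eta\partial_v .
\end{array} \label{N1}
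\end{equation}
The deformation
\begin{equation}
\eta\star\eta=c,\qquad c\in\mathbb R,\ c\neq0, \label{c}
\end{equation}
preserves $Q_+$ and breaks $Q_-$. Since $y=\rho$ for a $(1,0)$ boundary, we may also add that boundary without losing $Q_+$ or the trace property.

The argument of \cite{FS} misses this case because it sets the diagonal entries of $C$ to zero. For $\mathcal N=1$ this amounts to keeping the boost in the $(u,v)$ plane, which (\ref{c}) breaks. For $\mathcal N=2$ the boundary is unnecessary even if the boost is kept. Take $C^{1+,2-}=C^{2-,1+}$ as the only nonzero entries, as in \cite{FS}, and $\beta=b\,\partial_z$ with $R=1$. Then (\ref{K}) and (\ref{gb}) give $k_{1+}=k_{1-}=k_{2-}=0$, so exactly $Q_{2+}$ survives on the whole of spacetime.

We now turn to the conventional deformations, for which every $D_k$ is a derivation. We call them covariant. They have $\beta(\,\cdot\,,w)=\gamma(\,\cdot\,,w)$ for $w\in W$, which is possible exactly when $\gamma(W,W)=0$. By (\ref{pos}) they are never hermitian. Their unbroken supersymmetry is
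\begin{equation}
K=\{k:\ \gamma(k,W)=0\}\supset W .
\end{equation}
Combining $\dim K\ge\dim W$ with (ii) gives $\dim K\ge\mathcal N/2$, so $\dim K\ge2$ for $\mathcal N\ge3$. For $\mathcal N=1$ there is no such $W$. For $\mathcal N=2$, the two halves of any nonzero $w\in W$ are multiples of one null vector $\nu\in\mathbb C^2$. If $\dim W=1$, then $K$ contains $(\nu,0)$ and $(0,\nu)$, and otherwise $\dim K\ge\dim W\ge2$. Thus \emph{without a boundary, a covariant deformation preserves at least a quarter of the supercharges, and never just one.}

With a boundary, (\ref{trace}) becomes $(\gamma^z+b)(w,\,\cdot\,)=0$, so $W$ must lie in the complexification of $S_\partial$. There $\gamma^z$ vanishes identically. Let $W_\pm$ be the projections of $W$ to the complexified $V_\pm$, of dimensions $m_\pm$. The condition $\gamma(W,W)=0$ says that $W_\pm$ are null subspaces, and the unbroken supercharges form their orthogonal complements in $V_\pm$. Any null subspaces can occur, by taking $W=W_+\oplus W_-$. So \emph{the covariant deformations for which $I$ is a trace leave precisely the supersymmetries}
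\begin{equation}
(p-m_+,\,q-m_-),\qquad 0\le m_+\le p/2,\quad0\le m_-\le q/2,\quad m_++m_->0 .
\end{equation}
\emph{A single supercharge remains only for $\mathcal N=2$ with a $(2,0)$ or $(0,2)$ boundary.} It is within this class that both a boundary and $\mathcal N=2$ are needed.

\section{Matter-Gauge Action}

In this section we construct gauge theories for every deformation with $W\cap K=0$, and so for every hermitian one. Let $G$ be a compact group and $\nabla$ a connection on superspace, with potential $\Gamma$, subject to any supersymmetric and gauge covariant constraints. Consider an action
\begin{equation}
\mathcal S=\mathcal S_0+I\Big[\sum\lambda_{I_1\cdots I_n}\,\varphi_1^{I_1}\cdots\varphi_n^{I_n}\Big].
\end{equation}
The $\varphi_i$ are matter fields, field strengths or their covariant derivatives, and the tensors $\lambda$ are $G$-invariant. The term $\mathcal S_0$ is any separately invariant piece, such as a Chern-Simons action with its boundary completion.

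Write the odd coordinates as $\vartheta+\eta$, with $\eta$ in $W$ and $\vartheta$ in a complement of $W$ containing $K$. The star product acts only on $\eta$. By (\ref{QD}) and (\ref{K}), an unbroken supercharge contains neither $\eta$ nor $\partial/\partial\eta$. It therefore commutes with the vector field $E=\eta\cdot\partial/\partial\eta$ and preserves the locus $\eta=0$. Write $\nabla_E=E+\Gamma_E$, and define $U$ by
\begin{equation}
EU=U\,\Gamma_E,\qquad U|_{\eta=0}=1. \label{U}
\end{equation}
This is the $G$-valued parallel transport to $\eta=0$, that is, the transformation to radial gauge in the directions $W$. Expanding in powers of $\eta$, and noting that $\Gamma_E$ has no term of degree zero, we get
\begin{equation}
U_j=\frac1j\sum_{l=1}^jU_{j-l}\,(\Gamma_E)_l .
\end{equation}
The recursion stops at $j=\dim W$. So $U$ is unique, local and polynomial in the potential. We define the deformed action by
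\begin{equation}
\mathcal S_C=\mathcal S_0+I\Big[\sum\lambda_{I_1\cdots I_n}\,(U\varphi_1)^{I_1}\star\cdots\star(U\varphi_n)^{I_n}\Big]. \label{SC}
\end{equation}
It is polynomial in $C$, and it reduces to $\mathcal S$ at $C=0$ because $\lambda$ is invariant. As usual it depends on the order of the factors. For a hermitian deformation it is real if the sum goes to itself under conjugation combined with reversal of the order. This can always be arranged when $\mathcal S$ is real.

Under a gauge transformation $\varphi\to g\varphi$ and $\Gamma_E\to g\Gamma_Eg^{-1}-(Eg)g^{-1}$. Let $g_0=g|_{\eta=0}$. Then $g_0Ug^{-1}$ solves the transformed equation (\ref{U}), so $U\varphi\to g_0U\varphi$. Since $g_0$ is even and independent of $\eta$, it passes through all the star products. Hence the integrand of (\ref{SC}) is gauge invariant point by point.

Under an unbroken supersymmetry $\delta\varphi=\epsilon Q_k\varphi$, and $\delta\Gamma_E=\epsilon Q_k\Gamma_E$ because $Q_k$ commutes with $E$. Uniqueness in (\ref{U}) then gives $\delta U=\epsilon Q_kU$. By the Leibniz rule, the integrand $L$ varies by $\epsilon Q_kL$, which $I$ annihilates. Thus \emph{$\mathcal S_C$ is local, gauge invariant and invariant under $K$, or under $K\cap S_\partial$ on a half-space, to all orders in $C$.} When $I$ is a trace, the terms with $n=2$ are undeformed by (\ref{drop}).

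Let us make this explicit for (\ref{c}). Real scalar superfields decompose into the $(1,0)$ superfields of \cite{BvN,VF},
\begin{equation}
\Phi^I=A^I+i\eta B^I,\qquad A=\phi+i\theta\psi,\qquad B=\chi+\theta F .
\end{equation}
Without gauge fields the Lagrangian is $\mathcal L=\partial_\theta\partial_\eta[D_+\Phi^ID_-\Phi^I-i\mathcal V_\star(\Phi)]$. At $c=0$ it is
\begin{equation}
\begin{split}
\mathcal L_0={}&\partial_u\phi\,\partial_v\phi+i\psi\partial_v\psi+i\chi\partial_u\chi-i\chi\partial_y\psi+F(F+\partial_y\phi)\\
&+F^I\partial_I\mathcal V-i\chi^I\psi^J\partial_I\partial_J\mathcal V .
\end{split} \label{L0}
\end{equation}
The corrections follow from
\begin{equation}
(i\eta B^I)\star(i\eta B^J)=c\,B^IB^J,\qquad(i\eta B^I)\star(i\eta B^J)\star(i\eta B^K)=ic\,\eta B^IB^JB^K .
\end{equation}
For a hermitian matrix superfield with $\mathcal V=\frac13\mathrm{tr}\,\Phi^3$, the whole correction is $c\,\mathrm{tr}(F\chi\chi)$. For a quartic superpotential $\frac14\lambda_{IJKL}\Phi^I\star\Phi^J\star\Phi^K\star\Phi^L$, the trace property lets us take $\lambda$ cyclic. With $t_{IJKL}=\lambda_{[IJK]L}$, the whole correction is
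\begin{equation}
\mathcal L_c=c\,t_{IJKL}\,\partial_\theta(B^IB^JB^KA^L)=c\,t_{IJKL}\big(3F^I\chi^J\chi^K\phi^L-i\chi^I\chi^J\chi^K\psi^L\big). \label{Lc}
\end{equation}
With gauge fields, $E=\eta D_-$ and $U=1+\eta\Gamma_-$, so $U\Phi=\Phi|_{\eta=0}+\eta(\nabla_-\Phi)|_{\eta=0}$. Hence (\ref{Lc}) still holds, with covariantly defined components. The Yang-Mills and Chern-Simons terms are unchanged.

For unitary groups with fundamental, adjoint or bifundamental matter, this $\mathcal N=1/2$ theory is the gauge-fixed form of a theory with star gauge symmetry. The operators $\partial_\eta$, $d=\partial_\theta-i\theta\partial_u$, $\partial_v$ and $\partial_y$ are derivations which (anti)commute with $Q_+$. Give them matrix potentials $a_\eta,a_d,a_v,a_y$, regarded as power series in $c$ and transforming as
\begin{equation}
a\to g\star a\star g^{-1}-(\partial g)\star g^{-1},\qquad g^\dagger\star g=1 .
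\end{equation}
Impose the covariant constraint that every field strength with an $\eta$ index vanishes. By (\ref{inner}), $X=\eta+2c\,a_\eta$ is a hermitian covariant coordinate in the sense of \cite{MSSW}, so that $X\to g\star X\star g^{-1}$. The constraint gives
\begin{equation}
X\star X-c=4c^2(\partial_\eta a_\eta+a_\eta\star a_\eta)=0 .
\end{equation}
It follows that $h=1+\eta\star a_\eta=(c+\eta\star X)/2c$ satisfies $h\star X=\eta\star h$. Moreover $h^\dagger\star h=1+O(c)$ commutes with $X$. So the unitary transformation $g=h\star(h^\dagger\star h)^{-1/2}$ sends $X$ to $\eta$, which sets $a_\eta=0$.

In this gauge the other potentials, and the residual gauge transformations, are independent of $\eta$. They are exactly an $\mathcal N=1$ vector multiplet in the gauge $U=1$, with $\Gamma_+=a_d-i\eta a_y$ and $\Gamma_-=-i\eta a_v$. Since (\ref{SC}) is invariant under the residual transformations, it defines a star gauge invariant action for the constrained potentials and the matter fields.

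\section{Ward Identities and the ABJM Theory}

A supercharge which fails the Leibniz rule might still survive after nonlinear corrections to its transformation law. Such corrections drop out of on-shell amplitudes, so we test the Ward identities of tree amplitudes in the bulk. We take massless matter with a quartic superpotential and $t\ne0$, with or without gauge fields.

We allow the undeformed theory to have further supersymmetries which are not manifest. On free fields these act as $\delta\Phi=\epsilon^\alpha J_iD_\alpha\Phi$, where the $J_i$ are anticommuting, real antisymmetric matrices with $J_i^2=-1$ \cite{AGF}. The free equations from (\ref{L0}) include $F=-\frac12\partial_y\phi$. Using (\ref{N1}), a general real supercharge then acts as
\begin{equation}
\delta\chi=-\epsilon\,(M\partial_v\phi+M'\partial_y\phi),
\end{equation}
and it is determined by $M$ and $M'$, which are real combinations of $1$ and the $J_i$. The manifest $Q_-$ has $(M,M')=(1,0)$, and $Q_+$ has $(0,\frac12)$. A nonzero $M$ is invertible, since $M^TM$ is a positive multiple of the identity.

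Every vertex of order $c$ contains at least four matter fields. So at this order the four-point matter amplitudes are just the contact terms (\ref{Lc}). The Ward identities require their variation to vanish on solutions of the free equations. The part of the variation with one fermion is
\begin{equation}
3c\,\epsilon\,t_{IJKL}\,\partial_y\phi^I\,(M\partial_v\phi+M'\partial_y\phi)^J\chi^K\phi^L .
\end{equation}
Insert plane waves with internal vectors $\xi_j$, where leg $1$ is the fermion. Write $r_j$ and $s_j$ for the momentum components $p_v$ and $p_y$ of leg $j$. The wave function $\chi$ is nonzero when $r_1\ne0$, so we need
\begin{equation}
\sum_{(i,j,l)}s_i\big[\,r_j\,t(\xi_i,M\xi_j,\xi_1,\xi_l)+s_j\,t(\xi_i,M'\xi_j,\xi_1,\xi_l)\big]=0, \label{ward}
\end{equation}
where the sum runs over the permutations of $(2,3,4)$.

Put $r=(r_2,r_3,r_4)$, $s=(s_2,s_3,s_4)$ and $n=r\times s$. The mass shell is $p_u=s_j^2/4r_j$. After eliminating $r_1$ and $s_1$, conservation of $p_u$ reads $(\sum r_j)(\sum s_j^2/r_j)=(\sum s_j)^2$, with sums over $j=2,3,4$. By Lagrange's identity this is
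\begin{equation}
r_2n_2^2+r_3n_3^2+r_4n_4^2=0. \label{kin}
\end{equation}
This condition is preserved by rescaling $r$ alone, so the two terms of (\ref{ward}) must vanish separately. It is satisfied by $s=r$ for every $r$. As $r_2r_3$, $r_3r_4$ and $r_4r_2$ are linearly independent, the coefficients in each term must be antisymmetric in $i$ and $j$.

The first term of (\ref{ward}) is then linear in $n$. Now $n$ can be any real vector with distinct nonzero components. Indeed, take $r=n\times(n_2^2,n_3^2,n_4^2)$. This solves (\ref{kin}), and it is orthogonal to $n$, so there is an $s$ with $r\times s=n$. Its components are nonzero, and their sum $-r_1$ is a nonzero Vandermonde determinant. It follows that $t(\xi,M\xi',\,\cdot\,,\,\cdot\,)=0$ for all $\xi,\xi'$. Since $t\neq0$, we must have $M=0$. In particular $Q_-$ is broken.

For the second term, antisymmetry says that $t(M'\xi,\xi',\,\cdot\,,\,\cdot\,)=t(\xi,M'\xi',\,\cdot\,,\,\cdot\,)$. As $t$ is antisymmetric in its first three slots, $M'$ can be moved freely among them. Suppose that two independent supercharges survived besides $Q_+$. Taking linear combinations, we could choose their matrices $M'$ to be anticommuting complex structures $J$ and $J'$. But then
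\begin{equation}
t(JJ'\xi,\xi',\xi'',\,\cdot\,)=t(\xi,J\xi',J'\xi'',\,\cdot\,)=t(J'J\xi,\xi',\xi'',\,\cdot\,),
\end{equation}
which forces $t=0$. Thus \emph{if $t\ne0$, an $\mathcal N=1$ theory retains exactly the supercharge $Q_+$. A theory with extended supersymmetry retains $Q_+$ and at most one more.}

We can now treat the ABJM theory with gauge group $U(N_1)\times U(N_2)$, where $N_1,N_2\ge2$. In $\mathcal N=1$ superspace it has a real, single-trace, quartic superpotential for its bifundamental fields. The superpotential is invariant under $Sp(2)$, and the five $J_i$ form the vector representation of this group \cite{OP,dMFM}. We order the star products as in the trace, which preserves $Sp(2)$.

To see that $t\ne0$, let $I,J,K,L$ label the matrix entries $(1\hat1)$, $(\hat12)$, $(2\hat2)$, $(\hat21)$, with flavours for which the coupling is nonzero. With $L$ last, only one order of $I,J,K$ closes the colour trace. Hence $t_{IJKL}=\lambda_{IJKL}/6\neq0$. The surviving combinations of the $J_i$ form an $Sp(2)$-invariant subspace of dimension at most one, which must be zero. So \emph{the deformed ABJM theory is local and real, and it preserves exactly one of the twelve Poincar\'e supercharges.}

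The same deformation exists on a half-space. The $\mathcal N=1$ Chern-Simons action can be completed by a boundary Wess-Zumino-Witten model so that it is invariant under gauge transformations and $(1,0)$ supersymmetry \cite{FS11,FLSTZ}. We use this completion for each gauge group as $\mathcal S_0$, and the $(1,0)$ measure (\ref{I}) for the matter. Then (\ref{SC}) is a non-anticommutative ABJM action with a boundary, invariant under gauge transformations and $Q_+$ exactly in $c$.

\section{Conclusion}

We have obtained three-dimensional $\mathcal N=1/2$ theories from $\mathcal N=1$ by non-anticommutativity alone. They are local and real, they allow any compact gauge group, and for quartic superpotentials we have shown that the second supercharge is broken in the amplitudes. The $\mathcal N=1$ deformation breaks boost invariance. Starting from $\mathcal N=2$ one can keep a boost, again without a boundary.

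More generally, we have classified the unbroken supersymmetry of all deformations of the form (\ref{star}). Hermitian deformations can leave any proper subspace of the supercharges, or any subspace of those preserved by a boundary. The combination of $\mathcal N=2$ and a boundary used in \cite{FS} is forced only for covariant deformations, and there the boundary must be chiral. The derivation of (\ref{cond}) and its hermitian form used only (\ref{pos}) and the number of translations. It therefore holds in any spacetime dimension $d\ge2$, with $3$ replaced by $d$ in (ii).

Two questions remain open. We have not studied loop corrections, including the anomalies of the chiral boundary. We have also not derived these deformations from a string or M-theory background. It would be interesting to find a flux which produces (\ref{Lc}) on M2-branes, and to study it when they end on an M5-brane.

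\begin{thebibliography}{99}
\bibitem{OV} H. Ooguri and C. Vafa, hep-th/0302109.
\bibitem{dB} J. de Boer, P. A. Grassi and P. van Nieuwenhuizen, hep-th/0302078.
\bibitem{Seiberg} N. Seiberg, hep-th/0305248.
\bibitem{FL} S. Ferrara and M. A. Lled\'o, hep-th/0002084.
\bibitem{KPT} D. Klemm, S. Penati and L. Tamassia, hep-th/0104190.
\bibitem{FLM} S. Ferrara, M. A. Lled\'o and O. Maci\'a, hep-th/0307039.
\bibitem{ILZ} E. Ivanov, O. Lechtenfeld and B. Zupnik, hep-th/0308012.
\bibitem{CK} M. Chaichian and A. Kobakhidze, hep-th/0307243.
\bibitem{Cook} J. S. Cook, hep-th/0505247.
\bibitem{CT} J. Cabello Gil and S. J. van Tongeren, arXiv:2612.29540.
\bibitem{Ferrari} A. F. Ferrari, M. Gomes, J. R. Nascimento, A. Yu. Petrov and A. J. da Silva, hep-th/0607087.
\bibitem{FS} M. Faizal and D. J. Smith, arXiv:1211.3654.
\bibitem{ABJM} O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, arXiv:0806.1218.
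\bibitem{VF} J. Voh\'anka and M. Faizal, arXiv:1409.6334 and arXiv:1503.04761.
\bibitem{F13} M. Faizal, arXiv:1301.0223.
\bibitem{BvN} D. V. Belyaev and P. van Nieuwenhuizen, arXiv:0801.2377.
\bibitem{BT} D. S. Berman and D. C. Thompson, arXiv:0904.0241.
\bibitem{MSSW} J. Madore, S. Schraml, P. Schupp and J. Wess, hep-th/0001203.
\bibitem{AGF} L. Alvarez-Gaum\'e and D. Z. Freedman, Commun. Math. Phys. 80 (1981) 443.
\bibitem{OP} H. Ooguri and C.-S. Park, arXiv:0808.0500.
\bibitem{dMFM} P. de Medeiros, J. Figueroa-O'Farrill and E. M\'endez-Escobar, arXiv:0908.2125.
\bibitem{FS11} M. Faizal and D. J. Smith, arXiv:1112.6070.
\bibitem{FLSTZ} M. Faizal, Y. Luo, D. J. Smith, M.-C. Tan and Q. Zhao, arXiv:1601.05429.
\end{thebibliography}

\end{document}
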